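\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Optimal Redundancy-free Encodings of Gauge Fields\\ for High-energy Physics Simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solving Gauss's law removes the unphysical states from a quantum simulation of lattice gauge theory, but it spreads local operators over many registers. Here we determine how much spreading is unavoidable. For $\Z_n$ gauge theory on a lattice of side $L$ in three or more spatial dimensions, we construct an encoding with no unphysical states in which every link and plaquette operator acts on $O(\log L/\log\log L)$ qudits. Maximal-tree gauges need $\Omega(L^2)$. We prove that no unitary encoding improves on our scaling, whether or not it is Clifford and whatever the hardware connectivity. The construction also applies to U(1), and both bounds extend to a systematic family of truncations of SU($N$) Yang--Mills theory. For Pauli encodings we also obtain the optimal trade-off between operator weight and redundant qudits.
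\end{abstract}

\maketitle

\section{Motivation}

Gauge fields carry the forces studied in high-energy physics (HEP), and their real-time dynamics is a leading target for quantum computing. The Hamiltonian lattice formulation \cite{KS} places a register on every link. Each interaction then involves only a few registers, but almost all states of the machine violate Gauss's law and describe no physical field.

Alternatively, the constraints can be solved before the simulation begins. Every state of the machine is then physical, and no register is wasted. The price is that an operator which once involved a single link or plaquette may now involve a large part of the machine. In their Snowmass survey, Humble \emph{et al.}\ \cite{Humble} observed that existing treatments of gauge constraints are tailored to particular models, and they listed general and optimal mappings among the priorities for the field. They left the problem open.

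In this paper, we solve it for pure gauge fields, with optimality measured by the number of registers that a local operator touches. Section~\ref{sec:background} reviews earlier encodings and obstructions. In Sec.~\ref{sec:challenges}, we formulate three encoding problems and state their answers, and in Sec.~\ref{sec:solutions} we give the proofs in the same order. Section~\ref{sec:priorities} describes the questions that remain.

\section{Background}
\label{sec:background}

We consider a cubic lattice of side $L$ in $d$ spatial dimensions. Earlier work related to solving its gauge constraints falls into several areas:

\begin{itemize}
\item \textbf{Maximal-tree gauges:} the links of a spanning tree are set to the identity \cite{Creutz,DAndrea,GKB}. The electric field on a tree link then involves every variable crossing the cut defined by that link. Some tree link separates two constant fractions of the lattice, so its electric term involves $\Omega(L^{d-1})$ registers. For Lie groups this term can be expanded into polynomially many few-body pieces \cite{GKB}.

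\item \textbf{Dual variables:} for Abelian groups in $d=2$ with open boundaries, plaquette variables are local and unconstrained \cite{Wegner}. In $d=3$ they obey one Bianchi identity per cube \cite{KaplanStryker,BenderZohar}. The weaved basis \cite{Weaved} reduces to $O(\log L)$ the coupling caused by the single global constraint of periodic U(1) theory in $d=2$.

\item \textbf{Coarse graining:} entanglement renormalization removes gauge constraints one length scale at a time \cite{AguadoVidal,TagliacozzoVidal}. Paying a bounded number of registers at each doubling of the scale leads to logarithmic weight, as in the Bravyi--Kitaev mapping for fermions \cite{BK}.

\item \textbf{Non-Abelian bases:} spin networks \cite{Baez} and loop-string-hadron variables \cite{LSH} solve the non-Abelian Gauss law at each vertex but leave constraints between neighboring labels. Bunner and Jones \cite{BunnerJones} removed similar constraints from anyon chains by using infinite-dimensional local spaces.

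\item \textbf{Error correction:} the redundancy can instead be kept and used as part of a code \cite{Rajput,Modi}.

\item \textbf{Locality obstructions:} extended operators, such as linked Wilson and 't~Hooft loops, distinguish the operator algebras of gauge theories from those of ordinary spin systems \cite{Casini,Harlow}. Geometrically local encodings of fermions face related obstructions \cite{Guaita}.
\end{itemize}

The closest lower bound is a recent result of Li \cite{Li} for SU($N$) theory with staggered fermions in $d=1$. Li shows that every redundancy-free encoding onto a line of registers of bounded dimension has interaction radius $\Omega(\log L)$, and also gives trade-offs between readout radius and storage. Those bounds concern distances and rely on the matter fields. We treat gauge fields alone, in $d\ge3$, and we count registers wherever they are placed. To our knowledge, neither a sublogarithmic encoding nor a growing lower bound has been published for this problem.

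\section{Challenges}
\label{sec:challenges}

This section sets out the three problems. In Sec.~\ref{sec:abelian}, we ask for the best redundancy-free encoding of an Abelian theory. In Sec.~\ref{sec:nonabelian}, we ask the same question for Yang--Mills theory, and in Sec.~\ref{sec:redundant}, we ask what extra registers can buy. Throughout, $d\ge3$ is fixed, the lattice is $\{0,\dots,L\}^d$ with open boundaries, and Gauss's law holds at every vertex. Implied constants depend only on $d$ and the gauge group.

\subsection{Abelian Gauge Fields}
\label{sec:abelian}

A $\Z_n$ gauge field assigns $A_e\in\Z_n$ to each oriented link $e$. The flux $F_p$ is the oriented sum of $A_e$ around the plaquette $p$. Physical states are functions of the gauge class of $A$. They form a space of dimension $n^r$, where $r$ is the number of links minus the number of vertices plus one. Let $X_e$ shift $A_e$ by one, and let $Z_p=e^{2\pi iF_p/n}$. We call these unitaries the \emph{terms}, since the Hamiltonian is a linear combination of them and their adjoints.

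An \emph{encoding} is any unitary map from the physical space \emph{onto} a tensor product of registers. The \emph{support} of an operator is the set of registers on which its image acts nontrivially. The \emph{weight} of the encoding is the largest size of the support of a term.

\begin{theorem}\label{thm:abelian}
Fix $n\ge2$.

(a) $\Z_n$ gauge theory has an encoding onto $r$ qudits of dimension $n$ with weight $O(\log L/\log\log L)$. The same integer change of variables encodes compact U(1) theory onto $r$ rotors, with the same bound for each electric and plaquette term.

(b) If an encoding of $\Z_n$ gauge theory has weight $k$ and registers of dimension at most $q$, then
\begin{equation}\label{eq:lower}
k\,\log(k+\log_2 q)=\Omega(\log L).
\end{equation}
\end{theorem}

The optimal weight is therefore
\[
\Theta\!\left(\frac{\log L}{\log\log L}\right).
\]
This remains true if each register may hold $(\log L)^{O(1)}$ qubits. For U(1), part (a) is optimal among invertible integer changes of variables, because reducing one modulo 2 gives a $\Z_2$ encoding of no greater weight.

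\subsection{Non-Abelian Gauge Fields}
\label{sec:nonabelian}

The physical space of SU($N$) theory is infinite dimensional, so it must be truncated before it can be encoded on finite registers. We call an operator \emph{local} if it is gauge invariant and acts on the links of a box of side 5. The Kogut--Susskind terms are examples. The weight of an encoding of a subspace is now the largest size of the support of a local operator compressed to that subspace.

\begin{theorem}\label{thm:sun}
Fix $N\ge2$, and let $L$ be odd. For every cutoff $\Lambda\ge2$ there is a subspace $\cH_\Lambda$ of the physical space of SU($N$) theory with the following properties.

(a) It is spanned by spin networks, and it contains all those whose Casimir is at most $\Lambda$ on every link.

(b) It has an encoding onto $O(L^d)$ registers of dimension $\Lambda^{O(1)}$ with weight $O(\log L/\log\log L)$, uniformly in $\Lambda$.

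(c) Every encoding of $\cH_\Lambda$ with weight $k$ and registers of dimension at most $q$ satisfies Eq.~\eqref{eq:lower}.
\end{theorem}

\subsection{Redundant Registers}
\label{sec:redundant}

Let $n$ be prime. A \emph{Pauli encoding with redundancy $R$} assigns to the terms of $\Z_n$ theory generalized Pauli operators on $r+R$ qudits of dimension $n$, with the correct commutation phases. This definition includes stabilizer and subsystem encodings.

\begin{theorem}\label{thm:tradeoff}
Let $\rho=L^d/(R+1)\ge16$. The smallest weight of a Pauli encoding with redundancy $R$ is $\Theta(\log\rho/\log\log\rho)$, and a stabilizer encoding attains this order.
\end{theorem}

In particular, a Pauli encoding of bounded weight must keep a constant fraction of the redundancy of the link formulation.

\section{Solutions}
\label{sec:solutions}

\subsection{Abelian Gauge Fields}

We first construct the encoding by repeated coarse graining. The lower bound then takes two steps. Small weight forces every register to serve few terms, and linked loops show that some register must serve many.

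\subsubsection{Coarse Graining}

We write the gauge group additively, so that $\Z_n$ and U(1) are treated together. We seek $r$ coordinates on the gauge classes such that shifting a link changes few coordinates and each flux depends on few coordinates. Assigning a register to each coordinate then gives an encoding of small weight.

Fix an integer $b\ge3$. Cut a path of length $s\ge b$ into $\lfloor s/b\rfloor$ \emph{segments}, each with between $b$ and $2b-1$ links. Call their endpoints \emph{anchors}. In each segment, \emph{mark} one link that touches no anchor. The other links of the segment form two \emph{arms}, each starting at an anchor.

A \emph{step} in direction $i$ applies this construction to the $i$th axis. Write the lattice as the product of that axis and a transverse lattice $\mathcal{L}_\perp$. A link or plaquette is \emph{longitudinal} if it extends in direction $i$, and \emph{transverse} otherwise. The coarse field keeps the transverse links in the anchor layers and sums the longitudinal links along each segment. An arm and a link of $\mathcal{L}_\perp$ span a \emph{strip} of plaquettes. We number their fluxes $F_1,\dots,F_m$ starting from the anchor, so that $m<2b$.

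Gauge classes of the original field correspond bijectively to coarse gauge classes together with arbitrary values of all strip fluxes. To see this, use the gauge freedom outside the anchor layers to set all unmarked longitudinal links to zero. The marked links then equal the coarse longitudinal links. The strip fluxes are, up to sign, the successive differences of the transverse links along each arm. The remaining gauge freedom is exactly that of the coarse lattice.

We store each strip in one of two invertible integer coordinate systems:
\begin{align*}
\text{type I:}\quad & F_1+\dots+F_m,\ F_2,\ \dots,\ F_m;\\
\text{type II:}\quad & F_1,\ F_2,\ F_2+F_3,\ \dots,\ F_2+\dots+F_m.
\end{align*}
This is the familiar choice between cheap updates and cheap queries for partial sums \cite{Fredman}. We use three properties.
\begin{enumerate}
\item[(P1)] In either type, changing $F_1$ changes one coordinate, and the total flux is a sum of at most two coordinates.
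\item[(P2)] In type I, changing any one $F_j$ changes at most two coordinates.
\item[(P3)] In type II, every partial sum $F_1+\dots+F_j$ is a sum of at most two coordinates.
\end{enumerate}

A link shift induces the shift of at most one coarse link, and a flux involves at most one coarse flux. We call that coarse link or plaquette the \emph{descendant}. The cases are as follows.
\begin{itemize}
\item A longitudinal link at $x\in\mathcal{L}_\perp$ has a descendant. It changes at most one flux in each of at most $2(d-1)$ strips, which lie over links touching $x$.
\item A transverse link in an anchor layer has a descendant and changes only $F_1$, in at most two strips. In any other layer it has no descendant and affects one strip.
\item A longitudinal plaquette along a marked link has the flux of its descendant minus the totals of two strips. Along an unmarked link it has no descendant and belongs to one strip.
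\item A transverse plaquette has a descendant in the anchor layer of its arm, or in its own layer if that is an anchor layer. By the Bianchi identity, the two fluxes differ by partial sums of at most four strips, which lie over the sides of the plaquette.
\end{itemize}
In every case at most $4db$ strip coordinates are involved.

\subsubsection{Choice of Coordinates}

A \emph{round} consists of steps in directions $1,\dots,d$, and it replaces the side length $s$ by $\lfloor s/b\rfloor$. We perform rounds until the side is less than $b$, with all segments and marks fixed in advance. There are $t\le\log_b L$ rounds. The final lattice is stored in a tree gauge, using at most $db^d$ coordinates.

The strip types are chosen by looking ahead. At a given step, call a vertex of $\mathcal{L}_\perp$ a \emph{node} if each of its coordinates will be an anchor at the next step in that direction. Use type I for strips over links that touch a node, and type II for all other strips. In the last round the choice is arbitrary.

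\begin{proof}[Proof of Theorem~\ref{thm:abelian}(a)]
Follow a link or plaquette through its successive descendants. Call a step \emph{cheap} if it is not in the last round and a descendant still exists after this step and the next $d-1$ steps. We claim that a cheap step involves at most $4d$ strip coordinates.

A transverse link lies in an anchor layer, and a longitudinal plaquette lies along a marked link. Property (P1) covers both cases.

A longitudinal link at $x$ is transverse during the next $d-1$ steps. It survives them only if $x$ is a node. The strips it changes are therefore of type I, and (P2) gives at most $4(d-1)$ coordinates.

A transverse plaquette extends in some direction $j\ne i$. It survives the next step in direction $j$ only if it lies along a link that is marked in that step. Such a link touches no anchor, so no corner of the plaquette is a node. Its strips are therefore of type II, and (P3) gives at most 8 coordinates. This proves the claim.

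Of the steps that the link or plaquette reaches, at most $2d$ are not cheap: those of the last round, and the $d$ steps ending with its disappearance. The weight is thus at most
\begin{equation}\label{eq:upper}
4d^2t+8d^2b+db^d .
\end{equation}
Take $b=\max\{3,\lceil(\log L)^{1/(d+1)}\rceil\}$. The first summand is then $O(\log L/\log\log L)$, and the other two are of smaller order.
\end{proof}

\subsubsection{Register Load}

The \emph{load} of a register is the number of terms whose support contains it. To bound it we use the sunflower lemma \cite{ErdosRado}, which has played a similar role for succinct data structures \cite{GalMiltersen}. A list of sets is a \emph{sunflower} if all pairwise intersections equal the same set, the \emph{core}. The remainders are called \emph{petals}. The lemma states that any family of more than $w!(s-1)^w$ distinct sets of size $w$ contains a sunflower with $s$ members. Padding each set with private points gives the form we need: any list of more than $(k+1)!\,s^{k+1}$ sets of size at most $k$, possibly with repetitions, contains a sunflower with $s$ members.

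\begin{lemma}\label{lem:load}
Let $\cT$ be a finite family of unitaries on registers of dimension at most $q$, each with support of size at most $k$. Suppose that any two members commute up to a phase, that each commutes with all but at most $\Delta$ members, and that only scalars commute with all members. Then every register has load at most
\[
\ell=(\Delta+1)\,(k+1)!\,u^{3(k+1)},
\]
where $u=\lfloor\kappa\lambda\rfloor+1$, $\kappa=k+\Delta$ and $\lambda=k\log_2q$.
\end{lemma}

\begin{proof}
\emph{An entropy inequality.} Let $\tau$ be the normalized trace. For $T\in\cT$, pinching by the spectral projections of $T$ is the orthogonal projection onto the operators that commute with $T$. These pinchings commute with each other, because the maps $O\mapsto TOT^\dagger$ do. For $J\subseteq\cT$, let $\cE_J$ be the product of the pinchings over all $T\notin J$. It is a unital quantum channel, and it projects orthogonally onto the algebra $\mathcal{N}_J$ of operators that commute with every $T\notin J$. Moreover,
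\[
\cE_J\cE_K=\cE_{J\cap K},\qquad \cE_\emptyset(O)=\tau(O)\,1 .
\]
For a nonzero projection $P$, define
\[
\sigma_J=\cE_J(P)/\tau(P),\qquad \Phi_P(J)=\tau(\sigma_J\log_2\sigma_J).
\]
Then $\Phi_P(\emptyset)=0$ and $\Phi_P(\cT)=-\log_2\tau(P)$. Let $\Pi$ be the projection onto the range of $\sigma_J$. Jensen's inequality gives
\begin{equation}\label{eq:range}
\Phi_P(J)\ge-\log_2\tau(\Pi).
\end{equation}

For $K'\subseteq K$, the difference $\Phi_P(K)-\Phi_P(K')$ is the relative entropy of $\sigma_K$ with respect to $\sigma_{K'}$, and so it is nonnegative. Relative entropy does not increase under a channel \cite{Lindblad}. Applying $\cE_J$ to the pair $\sigma_{J\cup K},\sigma_K$ gives
\[
\Phi_P(J\cup K)-\Phi_P(K)\ge\Phi_P(J)-\Phi_P(J\cap K).
\]
Order $\cT$, and let $g_P(T)\ge0$ be the increase of $\Phi_P$ when $T$ is added to the set of all its predecessors. By the last inequality, adding $T$ to a subset of its predecessors increases $\Phi_P$ by at most $g_P(T)$. As in the proof of Shearer's inequality \cite{Shearer}, telescoping yields
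\begin{equation}\label{eq:shearer}
\Phi_P(J)\le\sum_{T\in J}g_P(T),\quad \sum_{T\in\cT}g_P(T)=-\log_2\tau(P).
\end{equation}

\emph{Projections on a core.} Suppose that some register has load greater than $\ell$. By greedy coloring, at least a fraction $1/(\Delta+1)$ of the members acting on it commute pairwise. Among these we find $T_1,\dots,T_s$, with $s=u^3$, whose supports form a sunflower. Its core $S$ is nonempty and has dimension at most $2^\lambda$. Denote the petals by $S_i$.

Let $\cC_i$ consist of the members of $\cT$ that act on $S_i$ or fail to commute with $T_i$. Each member of $\cT$ lies in at most $\kappa$ of the sets $\cC_i$.

Following Ref.~\cite{BravyiVyalyi}, let $\mathcal{A}_i$ be the unital $*$-algebra on $S$ generated by the operators $\mathrm{tr}_{S_i}(T_iB)$, where $B$ ranges over operators on $S_i$. It contains a nonscalar operator, because $T_i$ acts nontrivially on $S$. The partial trace is proportional to an average over conjugations by unitaries on $S_i$. Hence any operator that commutes with $T_i$ and with all operators on $S_i$ commutes with these generators. Applied to the unitaries $T\notin\cC_i$, this gives $\mathcal{A}_i\subseteq\mathcal{N}_{\cC_i}$. In particular, $\mathcal{A}_i$ commutes with $T_j$ for $j\ne i$. It also commutes with all operators on $S_j$, and therefore with $\mathcal{A}_j$.

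Choose projections $P_i\in\mathcal{A}_i$ with $0<\tau(P_i)\le1/2$. They commute. Every nonzero product of them is a projection on $S$, so its normalized trace is at least $2^{-\lambda}$.

\emph{A nearly independent subfamily.} Choose a uniformly random set $I\subseteq\{1,\dots,s\}$ of size $u$. For $j\in I$, put $J_j=\bigcup_{i\in I\setminus\{j\}}\cC_i$. Given $j\in I$, each $T$ lies in $J_j$ with probability at most $\kappa(u-1)/(s-1)$. By Eq.~\eqref{eq:shearer},
\[
\mathbb{E}\sum_{j\in I}\Phi_{P_j}(J_j)\le\frac{u(u-1)\kappa\lambda}{s-1}<1 .
\]
Fix an $I$ for which $\Phi_{P_j}(J_j)<1$ for all $j\in I$. Let $I_0\subseteq I$ be maximal subject to $Q=\prod_{i\in I_0}P_i\ne0$. We claim that $\Phi_Q(\cC_j)\ge1$ for every $j\in I$.

If $j\in I_0$, then $Q\le P_j$, and hence $\cE_{\cC_j}(Q)\le P_j$. The claim follows from Eq.~\eqref{eq:range}.

If $j\notin I_0$, then $QP_j=0$. Since $Q\in\mathcal{N}_{J_j}$ and $P_j\in\mathcal{N}_{\cC_j}$, and since the maps $\cE$ are commuting orthogonal projections,
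\[
0=\tau\big(\cE_{J_j}(Q)\,\cE_{\cC_j}(P_j)\big)=\tau\big(\cE_{\cC_j}(Q)\,\cE_{J_j}(P_j)\big).
\]
The two positive operators on the right thus have orthogonal ranges. By Eq.~\eqref{eq:range} and the choice of $I$, the range of $\cE_{J_j}(P_j)$ has more than half the total dimension. The range of $\cE_{\cC_j}(Q)$ then has less than half, and Eq.~\eqref{eq:range} again gives the claim.

Summing over $j$ and using Eq.~\eqref{eq:shearer}, we obtain
\[
u\le\sum_{j\in I}\Phi_Q(\cC_j)\le\kappa\sum_{T\in\cT}g_Q(T)\le\kappa\lambda<u,
\]
which is a contradiction.
\end{proof}

\subsubsection{Linked Loops}

The terms obey two kinds of \emph{relations}. Gauss's law says that the oriented product of the $X_e$ at a vertex is the identity. The Bianchi identity says the same of the $Z_p$ around an elementary three-dimensional cube.

\begin{lemma}\label{lem:link}
Suppose that unitaries $X_e$ and $Z_p$ are assigned to the links and plaquettes of $\{0,\dots,2m\}^d$ and have the commutation phases of $\Z_n$ gauge theory. Suppose that, up to phases, they satisfy every Bianchi identity in this box and Gauss's law at its interior vertices. If all supports have size at most $k$ and all loads are at most $\ell$, then $m\le6k\ell^3$.
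\end{lemma}

\begin{proof}
We may assume $\ell\le m$. For $0\le j\le\ell$, let $W_j$ be the product of the $Z_p$ over the rectangle
\[
m\le x_1\le2m,\quad 0\le x_2\le2m,\quad x_3=m+j,
\]
with $x_i=m$ for $i>3$. The vertical wall that joins the boundaries of these rectangles has $6m\ell$ plaquettes. By the Bianchi identities, each $W_j$ differs from $W_0$ by a phase and a product of wall terms and their inverses.

Consider a register in the support of $W_0$ that is touched by no wall term. It lies in the support of every $W_j$. Since the rectangles are disjoint, its load is at least $\ell+1$, which is impossible. The support of $W_0$ is therefore covered by the wall terms and has size at most $6mk\ell$. Call a link $e$ \emph{exposed} if the support of $X_e$ meets it. At most $6mk\ell^2$ links are exposed.

We now choose a random 't~Hooft operator. Independently and uniformly, pick $v$ and $\alpha_i$ from $\{0,\dots,m-1\}$ and $\beta_i$ from $\{m,\dots,2m-1\}$, for all $i\ne2$. Let $Y_j$ be the product of the $X_e$ over the links that run from $x_2=v+j$ to $v+j+1$ and satisfy $\alpha_i<x_i\le\beta_i$ for all $i\ne2$. The boundary of the rectangle defining $W_0$ contains exactly one link of $Y_0$. Thus $W_0$ and $Y_0$ do not commute, and their supports intersect.

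Call a link a \emph{side link} if $v<x_2\le v+\ell$ and, for some $i\ne2$, it runs from $x_i=\alpha_i$ to $\alpha_i+1$ or from $x_i=\beta_i$ to $\beta_i+1$. Multiplying the Gauss laws between $Y_0$ and $Y_j$ shows that, for $j\le\ell$, these operators differ by a phase and a product of side-link terms and their inverses. The operators $Y_0,\dots,Y_\ell$ use disjoint sets of links. By the same load argument as before, the support of $Y_0$ is covered by the side-link terms.

For every random choice, then, some side link is exposed. A fixed link is a side link with probability at most $\ell/m^2$. Taking expectations gives $1\le6mk\ell^2\cdot\ell/m^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}(b)]
On the open lattice, the fluxes determine the gauge class. The $Z_p$ therefore generate all diagonal operators, while the $X_e$ act transitively on gauge classes. Hence only scalars commute with all terms. Lemma~\ref{lem:load} applies with $\Delta=2(d-1)$ and gives
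\[
\log\ell=O\big(k\log(k+\log_2q)\big).
\]
Lemma~\ref{lem:link} gives $\lfloor L/2\rfloor\le6k\ell^3$. Together these imply Eq.~\eqref{eq:lower}.
\end{proof}

\subsection{Non-Abelian Gauge Fields}

We reduce Theorem~\ref{thm:sun} to the Abelian case by separating the flux of the center $\Z_N$ from all other spin-network labels. The relabeling of infinite multiplicity spaces used here is the device that Ref.~\cite{BunnerJones} applies to anyon chains.

\begin{proof}[Proof of Theorem~\ref{thm:sun}]
Write $G=\mathrm{SU}(N)$ and $L=2L'+1$. Group the vertices into cubic \emph{blocks} of $2^d$ vertices, which form a lattice of side $L'$. Adjacent blocks are joined by a \emph{bundle} of $2^{d-1}$ parallel links. On each such link, use the Peter--Weyl decomposition $L^2(G)=\bigoplus_\mu V_\mu\otimes V_\mu^*$ and assign one factor to each end. The physical space becomes
\[
\bigoplus_{\boldsymbol\mu}\ \bigotimes_B M_B(\boldsymbol\mu).
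\]
Here $\boldsymbol\mu$ lists the representations on all bundles. The space $M_B$ consists of the gauge-invariant states of the inner links of block $B$ and of the link ends attached to it. Let $f_E\in\Z_N$ be the total $N$-ality of bundle $E$.

We claim that $M_B$ is infinite dimensional if $f$ has zero divergence at $B$, and that it vanishes otherwise. A tree gauge inside $B$ identifies $M_B$ with the invariant vectors of $L^2(G^h)\otimes V$. Here $h\ge1$, $G$ acts on $G^h$ by conjugation, and $V$ is the tensor product of the attached link ends. The center acts trivially on $L^2(G^h)$, so invariants exist only if $V$ has zero $N$-ality. This is the divergence condition.

When it holds, every irreducible constituent of $V$ has a nonzero vector of weight zero. By Frobenius reciprocity, its dual occurs in $L^2(G/G_0)$, where $G_0$ is a maximal torus. The Weyl integration formula identifies the conjugation representation on $L^2(G)$ with infinitely many copies of $L^2(G/G_0)$. This proves the claim.

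For each value of $f_E$, enumerate the representation assignments on $E$ by $x_E=0,1,\dots$, in order of their largest Casimir. In each nonzero $M_B$, enumerate an orthonormal spin-network basis by $y_B=0,1,\dots$, in order of the largest Casimir on the inner links. The physical space then has the basis $|f,x,y\rangle$, whose only constraint is that $f$ be divergence free. The states $|f\rangle$ are the electric basis of $\Z_N$ gauge theory on the block lattice. In this basis $X_E$ is diagonal and $Z_p$ adds a unit loop of flux.

Let $\cH_\Lambda$ be spanned by the states in which all $x_E$ and $y_B$ are less than $D$. The representations with Casimir at most $\Lambda$ have number and dimension $\Lambda^{O(1)}$. Thus (a) holds for some $D=\Lambda^{O(1)}$. By construction, $\cH_\Lambda$ is the tensor product of the $\Z_N$ physical space and one $D$-dimensional \emph{label register} for each block and each bundle.

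A local operator acts inside a box $\mathcal{Q}$ made of boundedly many blocks. It changes only the labels inside $\mathcal{Q}$, and its matrix elements depend only on those labels and on the bundles leaving $\mathcal{Q}$. Any change it makes to $f$ is a divergence-free flow in $\mathcal{Q}$, and so a sum of plaquette loops. Its compression therefore lies in the algebra generated by boundedly many $\Z_N$ terms and label registers. Encoding the $\Z_N$ factor by Theorem~\ref{thm:abelian}(a) proves (b).

For (c), let $\cT$ consist of the $\Z_N$ terms and the clock and shift operators of all label registers. Each member is the compression of a local operator. Indeed, it changes only the labels within a set $\mathcal{Q}$ of at most $2\times2$ blocks, and it preserves the bundles leaving $\mathcal{Q}$. It can thus be defined on those states of the links touching $\mathcal{Q}$ that satisfy Gauss's law in $\mathcal{Q}$, acting as the identity on the outer link ends. Extending it by zero on all other states gives a gauge-invariant operator in a box of side 5.

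The family $\cT$ satisfies the hypotheses of Lemma~\ref{lem:load} with $\Delta=2(d-1)$. Applying Lemma~\ref{lem:link} to the $\Z_N$ terms then gives Eq.~\eqref{eq:lower}, as before.
\end{proof}

\subsection{Redundant Registers}

With redundant qudits, loads can be large and the relations need not hold as operator identities. For Pauli encodings, we show that large loads can be removed and that few relations fail.

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
For the upper bound, take $b=\max\{3,\lceil(\log\rho)^{1/(d+1)}\rceil\}$ and stop the coarse graining after $t=\lceil\log_b(2\rho^{1/d})\rceil$ rounds. The remaining lattice has at most $R+1$ vertices. Store all its links, with its Gauss laws as stabilizers. This uses at most $R$ redundant qudits, and a descendant on the remaining lattice touches at most four qudits. If the side drops below $b$ earlier, finish with a tree gauge instead. In both cases Eq.~\eqref{eq:upper} bounds the weight by $O(\log\rho/\log\log\rho)$.

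For the lower bound, represent each encoded term $T$ by a vector $v_T\in\mathbb{F}_n^{2(r+R)}$. The symplectic products $\langle v_T,v_{T'}\rangle$ record the commutation phases. Among all encodings with redundancy $R$ and weight at most $k$, choose one that minimizes the sum of the support sizes. With $\Delta=2(d-1)$ and $s=n^2k+\Delta+1$, we claim that all its loads are at most
\[
\ell=n^2(k+1)!\,s^{k+1}.
\]

View $v_T$ as a set of pairs, each consisting of a qudit and a nonzero Pauli label. A larger load gives a sunflower $v_{T_i}=c+p_i$, $1\le i\le s$, with core $c\ne0$. A qudit occurs in fewer than $n^2$ of the petals $p_i$. For any term $T$, there is thus an $i$ such that $p_i$ avoids the support of $v_T$ and $T_i$ commutes with $T$. It follows that $\langle c,v_T\rangle=0$ for all $T$. Replacing $v_{T_1}$ by $p_1$ then preserves all commutation phases and reduces the total support. This contradiction proves the claim.

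The matrix of symplectic products has rank $2r$. The radical of the span of the $v_T$ is isotropic and is orthogonal to a nondegenerate subspace of dimension $2r$, so its dimension is at most $R$. Each Gauss or Bianchi relation defines a signed sum of at most $2d$ vectors $v_T$. This sum lies in the radical, and the relation holds up to a phase if the sum vanishes.

At most $R$ of these sums span all the others, so together they are supported on at most $2dkR$ qudits. Each qudit serves at most $\ell$ terms, and each term occurs in at most $2d$ relations. Hence at most $4d^2k\ell R$ relations fail.

Put $m=6k\ell^3+1$. By Lemma~\ref{lem:link}, some relation fails in every box of side $2m$. Packing disjoint boxes gives
\[
\left\lfloor\frac{L+1}{2m+1}\right\rfloor^{d}\le4d^2k\ell R .
\]
Thus $\rho\le(k\ell)^{O(1)}$, and so $\log\rho=O(k\log(k+1))$.
\end{proof}

\section{Priorities}
\label{sec:priorities}

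These results fix the asymptotic cost, in operator weight, of solving Gauss's law for the theories treated here. They do not show a practical gain on small lattices, since the constants in Eq.~\eqref{eq:upper} are large. Optimizing the first few coarse-graining steps is a natural next task. For SU($N$), we have bounded register counts and supports but have not given circuits for the relabeled operators. The lower bound there concerns the truncations $\cH_\Lambda$ and the full set of local operators, and it remains open for a sharp cutoff on each link.

Three extensions would bring the theory closer to HEP applications. The first is to include dynamical quarks. The second is to extend Theorem~\ref{thm:tradeoff} from Pauli encodings to arbitrary isometries, as Theorem~\ref{thm:abelian} does for $R=0$. The third is to add code distance to the trade-off, which would show how best to divide redundant registers between locality and error protection.

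\begin{thebibliography}{99}
\bibitem{KS} J.~Kogut and L.~Susskind, Phys. Rev. D \textbf{11}, 395 (1975).
\bibitem{Humble} T.~S.~Humble \emph{et al.}, Snowmass White Paper: Quantum Computing Systems and Software for High-energy Physics Research, arXiv:2203.07091.
\bibitem{Creutz} M.~Creutz, Phys. Rev. D \textbf{15}, 1128 (1977).
\bibitem{DAndrea} C.~W.~Bauer, I.~D'Andrea, M.~Freytsis, and D.~M.~Grabowska, arXiv:2307.11829.
\bibitem{GKB} D.~M.~Grabowska, C.~F.~Kane, and C.~W.~Bauer, arXiv:2409.10610.
\bibitem{Wegner} F.~J.~Wegner, J. Math. Phys. \textbf{12}, 2259 (1971).
\bibitem{KaplanStryker} D.~B.~Kaplan and J.~R.~Stryker, arXiv:1806.08797.
\bibitem{BenderZohar} J.~Bender and E.~Zohar, arXiv:2008.01349.
\bibitem{Weaved} D.~M.~Grabowska, C.~Kane, B.~Nachman, and C.~W.~Bauer, arXiv:2208.03333.
\bibitem{AguadoVidal} M.~Aguado and G.~Vidal, Phys. Rev. Lett. \textbf{100}, 070404 (2008).
\bibitem{TagliacozzoVidal} L.~Tagliacozzo and G.~Vidal, arXiv:1007.4145.
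\bibitem{BK} S.~Bravyi and A.~Kitaev, Ann. Phys. \textbf{298}, 210 (2002).
\bibitem{Baez} J.~C.~Baez, Adv. Math. \textbf{117}, 253 (1996).
\bibitem{LSH} I.~Raychowdhury and J.~R.~Stryker, Phys. Rev. D \textbf{101}, 114502 (2020).
\bibitem{BunnerJones} I.~Bunner and C.~Jones, arXiv:2605.21327.
\bibitem{Rajput} A.~Rajput, A.~Roggero, and N.~Wiebe, arXiv:2112.05186.
\bibitem{Modi} N.~S.~Modi, L.~Nagano, M.~Honda, N.~Yoshioka, and C.~W.~Bauer, arXiv:2608.00165.
\bibitem{Casini} H.~Casini, M.~Huerta, J.~M.~Mag\'an, and D.~Pontello, arXiv:2008.11748.
\bibitem{Harlow} D.~Harlow \emph{et al.}, arXiv:2509.03589.
\bibitem{Guaita} T.~Guaita, J.~Eisert, and Z.~Zimbor\'as, arXiv:2401.10077.
\bibitem{Li} T.~Li, arXiv:2612.48775.
\bibitem{Fredman} M.~L.~Fredman, J. ACM \textbf{29}, 250 (1982).
\bibitem{ErdosRado} P.~Erd\H{o}s and R.~Rado, J. London Math. Soc. \textbf{35}, 85 (1960).
\bibitem{GalMiltersen} A.~G\'al and P.~B.~Miltersen, Theor. Comput. Sci. \textbf{379}, 405 (2007).
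\bibitem{Lindblad} G.~Lindblad, Commun. Math. Phys. \textbf{40}, 147 (1975).
\bibitem{Shearer} F.~R.~K.~Chung, R.~L.~Graham, P.~Frankl, and J.~B.~Shearer, J. Combin. Theory A \textbf{43}, 23 (1986).
\bibitem{BravyiVyalyi} S.~Bravyi and M.~Vyalyi, Quantum Inf. Comput. \textbf{5}, 187 (2005).
\end{thebibliography}

\end{document}
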